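\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm{d}}

\title[Incompressible flows without a stream matrix]{On diffusion in time-dependent incompressible flows without a stream matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K37, 35B27. Secondary: 60F17, 35K10, 42B25.}
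\keywords{Turbulent diffusion, invariance principle, stochastic homogenization, hidden coercivity, fractional derivatives}

\begin{document}

\begin{abstract}
We prove a central limit theorem for a Brownian particle in a stationary ergodic incompressible flow whose velocity is a spatial divergence plus a half-order time derivative of stationary fields in $L^q$, $q>4$. No stream matrix, mixing or Markov property is assumed. The statement is false for every $q<4$, and for large $q$ it improves to a quenched invariance principle. This covers all Gaussian flows whose spectral measure integrates $(|\tau|+|\xi|^2)^{-1}$. In particular, any non-zero mean current makes the motion in the curl of the planar Gaussian free field diffusive.
\end{abstract}

\maketitle

\section{Introduction}

We study the long time behaviour of the diffusion
\begin{equation}\label{eq:sde}
 \mathrm{d}X_t=b(t,X_t)\d t+\sqrt2\d W_t,\qquad X_0=0,
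\end{equation}
in $\R^d$, $d\ge2$. The velocity $b$ is a centered random field, divergence free in $x$, and stationary and ergodic in $(t,x)$. A basic problem of turbulent transport is to decide from the statistics of $b$ whether $X$ looks like a Brownian motion on large scales, see \cite{MK,KLO}.

For steady flows the classical answer is the $H_{-1}$ condition: $b$ should be the divergence of a stationary, square integrable stream matrix \cite{Oel,AM,KT,Toth}. Without it the motion may be superdiffusive, as it is in the curl of the planar Gaussian free field \cite{TV,CHT,ABK}. For time-dependent flows the general theory rests on the same hypothesis. Landim--Olla--Yau \cite{LOY} treated bounded stream matrices, Fannjiang--Komorowski \cite{FK1} proved an almost sure result for stream matrices with high moments, and Komorowski--Olla \cite{KO1} reached square integrability. Fehrman \cite{Feh2} allowed in addition a spatially constant, mildly decorrelating component. The hypothesis is restrictive. In the plane it fails even for typical flows with finite range of dependence, and homogenization there is described as largely open in \cite{Feh1}.

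One expects that oscillation in time can replace the stream matrix. Fannjiang and Komorowski \cite{FK3} proposed a criterion for diffusive behaviour that combines the two effects. To our knowledge, results in this direction have required special dynamics for the flow, such as a Markov property \cite{FK2,FK3,KO2} or a finite dependence time \cite{KP}. The problem left open is to find a counterpart of the $H_{-1}$ condition that takes time into account and applies to arbitrary ergodic flows. We give such a condition and determine its critical integrability exponent. For Gaussian flows the result reads as follows.

\begin{thm}\label{thm:gauss}
Let $b$ be a centered, stationary, ergodic, divergence free Gaussian field with locally H\"older continuous realizations. Suppose that the trace $\mu$ of its spectral measure satisfies
\begin{equation}\label{eq:spec}
 \iint_{\R\times\R^d}\frac{\mu(\mathrm{d}\tau,\mathrm{d}\xi)}{|\tau|+|\xi|^2}<\infty .
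\end{equation}
Then for almost every realization of $b$, the process $(R^{-1}X_{R^2t})_{t\ge0}$ converges in law as $R\to\infty$ to a non-degenerate Brownian motion with deterministic covariance.
\end{thm}

The idea comes from the regularity theory of parabolic systems. Auscher, Bortz, Egert and Saari \cite{ABES}, building on Kaplan \cite{Kaplan} and Hofmann--Lewis \cite{HL}, work on the whole time line and factorize $\partial_t=\dhalf H_t\dhalf$, where $H_t$ is the Hilbert transform. Testing with $(1+\delta H_t)u$ reveals a hidden coercivity: the equation controls $\dhalf u$ along with $\nabla u$. The admissible right-hand sides therefore include half-order time derivatives. Since $b$ is the right-hand side of the corrector equation, this suggests the condition
\begin{equation}\label{eq:H}\tag{$\mathrm{H}_q$}
 b=\div S+\dhalf c,\qquad b,\ S,\ c\ \text{ stationary and in }L^q .
\end{equation}
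For $q=2$ this is \eqref{eq:spec}, and for $c=0$ it is the existence of a stream matrix.

\subsection{Strategy of the proofs}

The difficulty is that $b$ is also a coefficient of the equation, of critical size and not small. The following computation is only motivation. If $S$ and $c$ are bounded by $K\ge1$, incompressibility makes the drift term vanish against $u$ and bounds it by $K\|\nabla u\|_2(\|\nabla u\|_2+\|\dhalf u\|_2)$ against $H_tu$. Hidden coercivity then survives with $\delta\sim K^{-2}$, and gives $\|\dhalf u\|_2\lesssim K\|\nabla u\|_2$. For unbounded potentials no single $\delta$ works.

In Section~\ref{sec:hidden} we prove a version of hidden coercivity in which the parameter is chosen separately at each point, as in Hedberg's inequality \cite{Hed}. Combined with Bony's paraproducts \cite{Bony}, it bounds $\dhalf u$ in $L^p$, $1/p=1/2+1/q$, linearly by $\|\nabla u\|_2$. This can be paired with $c$ as soon as $q>4$, and it closes the energy estimate for the corrector.

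The same inequality is used twice. On the probability space it yields the corrector (Section~\ref{sec:clt}). On $\R^{1+d}$, after localization by cut-off functions as in \cite{ABES}, it yields a reverse H\"older inequality and local boundedness (Section~\ref{sec:local}). The passage from correctors to limit theorems follows established lines. We use Nash's bound as in \cite{KT,Toth} and a two-scale argument of Bella--Sch\"affner \cite{BS}.

\subsection{Main results}

We prove the following for stationary ergodic flows.
\begin{enumerate}
\item[(i)] If \eqref{eq:H} holds for some $q>4$, the variance of $X_t$ is $O(t)$ and the central limit theorem holds in probability with respect to the flow (Theorem~\ref{thm:clt}).
\item[(ii)] If \eqref{eq:H} holds for some $q>3(d+2)$, the invariance principle holds for almost every realization (Theorem~\ref{thm:quenched}).
\item[(iii)] A steady flow with non-zero mean satisfies the quenched invariance principle if it is Gaussian with bounded spectral density, or if it has all moments and finite range of dependence (Corollary~\ref{cor:mean}).
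\item[(iv)] There is a smooth bounded flow that satisfies \eqref{eq:H} for all $q<4$ and for which $X_t/\sqrt t$ is not tight (Theorem~\ref{thm:sharp}).
\end{enumerate}
Thus the critical exponent is $4$, whereas it is $2$ when $c=0$. We do not decide the case $q=4$, and we do not claim that the exponent in (ii) is optimal. The new case of (iii) is $d=2$. The mean may be arbitrarily small, and no ballisticity condition of the kind used in \cite{Shen} is needed.

\section{Notation and basic definitions}

\subsection{Flows}

Let $(\Omega,\PP)$ carry a jointly measurable, measure preserving, ergodic action $(\theta_z)$ of $\R^{1+d}$, where $z=(t,x)$. We identify a random variable $f$ with the stationary field $f(z)=f(\theta_z\omega)$. Derivatives and convolutions act on realizations, and $\nabla$, $\div$, $\Delta$ refer to $x$. A \emph{flow} is a field $b\in L^1(\Omega;\R^d)$ whose realizations are locally H\"older continuous and divergence free. We put
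\[
 \cL:=\partial_t+\Delta+b\cdot\nabla,\qquad Q_\rho:=(-\rho^2,\rho^2)\times B(0,\rho).
\]
By interior regularity, a weak solution of $\lambda u-\cL u=f$ with $\nabla u\in L^2_{\rm loc}$ and $f$ locally H\"older continuous has a classical version. We always use that version.

The law of \eqref{eq:sde} for fixed $\omega$ is called \emph{quenched}, and its average over $\omega$ is called \emph{annealed}. The next lemma is standard, and we recall why it holds.

\begin{lem}\label{lem:basic}
For almost every $\omega$ the process $X$ does not explode, and $X_t$ has a density bounded by $C_d\,t^{-d/2}$. Under the annealed law, $\omega_t:=\theta_{(t,X_t)}\omega$ is stationary and ergodic.
\end{lem}

\begin{proof}
Let $\Gamma(s,x;t,y)$ be the transition density of the process killed on leaving a ball. The drift cancels in the energy identity, and the adjoint equation has the same form as the original one. Hence Nash's argument \cite{Nash} gives $\Gamma\le C_d(t-s)^{-d/2}$, and the maximum principle gives $\int\Gamma\d x\le1$. Both bounds persist as the ball increases to $\R^d$, and the limiting kernel is positive. For $f\ge0$, stationarity gives
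\[
 \E\int\Gamma(0,0;t,y)f(t,y)\d y=\E\Big[f(0)\int\Gamma(-t,-y;0,0)\d y\Big]\le\E f .
\]
The choice $f=|b|$ rules out explosion. Applying the inequality to $f$ and $\|f\|_\infty-f$ then shows that $\PP$ is invariant. If an indicator $f$ is invariant for the Markov process $\omega_t$, positivity of $\Gamma$ gives $f(z)=f(0)$ for almost every $z$ with $t>0$. So $f$ is constant.
\end{proof}

\subsection{Fractional derivatives and square functions}

The operator $\dhalf$ has symbol $|\tau|^{1/2}$. For a test function $g$ we have $\dhalf g=O(|t|^{-3/2})$, so $\dhalf c$ is almost surely a well defined distribution when $c\in L^1(\Omega)$. This is the meaning of \eqref{eq:H}. Note that \eqref{eq:H} implies $\E b=0$.

Let $\X$ denote either $\R^{1+d}$ or $\Omega$. We write $\cM=M_tM_x$, where $M_t$ and $M_x$ are the centered maximal operators in time and in space. The gauge $\varrho(\tau,\xi):=(\tau^2+|\xi|^4)^{1/4}$ satisfies the triangle inequality. Fix a smooth $\phi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $P_j$ have symbol $\phi(2^{-j}\varrho)$. The \emph{blocks} $f_j:=(P_j-P_{j-1})f$, $j\in\Z$, have spectrum in $\{2^{j-1}\le\varrho\le2^{j+1}\}$. We set
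\[
 G_sf:=\Big(\sum_{j\in\Z}4^{js}|f_j|^2\Big)^{1/2},\qquad \|f\|_{s,p}:=\|G_sf\|_{L^p(\X)},
\]
and we write $G_s^Jf$ when the sum is restricted to $j\ge J$.

\begin{lem}\label{lem:LP}
Let $1<p<\infty$. The operator $\cM$ is bounded on $L^p(\X;\ell^2)$. Moreover, for $f\in L^p(\X)$, centered if $\X=\Omega$, the following hold.
\begin{enumerate}
\item[(a)] $f=\sum_jf_j$ in $L^p$ and $\|f\|_{0,p}\approx\|f\|_p$.
\item[(b)] $\|f\|_{1,p}\approx\|\nabla f\|_p+\|\dhalf f\|_p$.
\item[(c)] $\|f\|_{-1,p}\approx\inf\{\|S\|_p+\|c\|_p: f=\div S+\dhalf c\}$.
\end{enumerate}
\end{lem}

On $\R^{1+d}$ these are the Fefferman--Stein inequality and standard consequences of the Littlewood--Paley and Marcinkiewicz theorems \cite{Stein}. In (c) one obtains $S$ and $c$ from $f$ with the symbols $-\mathrm i\xi|\xi|^2\varrho^{-4}$ and $|\tau|^{3/2}\varrho^{-4}$. For finitely many blocks all the kernels involved are integrable, so the inequalities pass to $\Omega$ by transference \cite{Cal,CW}. On $\Omega$, the convergence $P_jf\to\E f$ as $j\to-\infty$ is the mean ergodic theorem.

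Since only neighbouring blocks interact, for $f,g\in L^2(\X)$ with $f$ centered if $\X=\Omega$ we also have
\begin{equation}\label{eq:dual}
 |\langle f,g\rangle|\lesssim\|f\|_{-1,p'}\|g\|_{1,p}.
\end{equation}

\section{The hidden half derivative}\label{sec:hidden}

The following estimate is the core of the paper. Vector valued equations are read componentwise.

\begin{prop}\label{prop:hidden}
Let $b$ be a flow satisfying \eqref{eq:H} with $q>4$. Put $\kappa:=\|b\|_{-1,q}$ and $1/p:=1/2+1/q$. If $\lambda>0$, $u,\nabla u\in L^2(\Omega)$ and $\lambda u-\cL u=b$, then
\[
 \|u\|_{1,p}\lesssim\kappa+(1+\kappa)\|\nabla u\|_2 .
\]
The implicit constant depends only on $d$ and $q$.
\end{prop}

The proof uses two lemmas, both valid on either choice of $\X$. The first is the pointwise form of hidden coercivity. Where the spatial frequency is large, the gradient controls the half derivative. Elsewhere we invert $\partial_t$, and a term in divergence form gains a small factor.

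\begin{lem}\label{lem:hedberg}
Let $\lambda\ge0$, $1<r,s<\infty$ and $2/p=1/s+1/r$. If $(\lambda-\partial_t-\Delta)u=f+\div F$ on $\X$, then for every $J\in\Z\cup\{-\infty\}$,
\[
 \|G_1^Ju\|_p\lesssim\|G^J_{-1}f\|_p+\|\nabla u\|_p+\|\nabla u\|_s^{1/2}\|F\|_r^{1/2},
\]
with a constant independent of $\lambda$ and $J$.
\end{lem}

\begin{proof}
Let $\widetilde\phi\in C_c^\infty((0,\infty))$ equal $1$ on $[1/2,2]$, and let $T_j$ have symbol $\widetilde\phi(2^{-j}\varrho)(\lambda-\mathrm i\tau+|\xi|^2)^{-1}$. Then $u_j=T_j(f_j+\div F_j)$. For $\eps\in(0,1]$ let $U$ be the spatial multiplier with symbol $\phi(|\xi|/(\eps2^j))$, and write
\[
 u_j=(1-U)u_j+UT_jf_j+UT_j\div F_j .
\]
In the variables $(4^{-j}\tau,(\eps2^j)^{-1}\xi)$, the symbols of $4^jUT_j$ and $\eps^{-1}2^jUT_j\div$ are supported in a fixed compact set. Their derivatives are bounded uniformly in $j,\eps,\lambda$. Hence both operators are dominated pointwise by $\cM$.

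Next, $(1-U)u_j$ is the convolution in $x$ of $\nabla u_j$ with $(\eps2^j)^{-1}$ times an $L^1$-normalized dilate of a fixed kernel. That kernel has symbol $-\mathrm i\xi|\xi|^{-2}(1-\phi(|\xi|))$, so it is $O(|x|^{1-d})$ at the origin and decays rapidly. It is therefore dominated by $M_x$. Altogether,
\[
 2^j|u_j|\lesssim\eps^{-1}\cM(\nabla u_j)+2^{-j}\cM f_j+\eps\,\cM F_j .
\]
Let $A$, $B$, $C$ be the $\ell^2$ norms over $j\ge J$ of $\cM(\nabla u_j)$, $\cM F_j$ and $2^{-j}\cM f_j$. Almost everywhere we have $G^J_1u\lesssim C+\eps^{-1}A+\eps B$, simultaneously for all rational $\eps\in(0,1]$. Optimizing $\eps$ at each point gives
\[
 G_1^Ju\lesssim C+A+\sqrt{AB}.
\]
We conclude by H\"older's inequality and Lemma~\ref{lem:LP}.
\end{proof}

The second lemma puts the drift term into this form. Define
\[
 \Pi(g,w):=\sum_k\big(P_{k-3}g\cdot w_k+g_k\cdot P_{k-3}w\big),\qquad \cR(g,w):=\sum_{|k-l|\le2}g_kw_l .
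\]

\begin{lem}\label{lem:para}
Let $1<q,s<\infty$, $1/p=1/s+1/q$ and $1/p+1/q<1$. Let $g\in L^q$ with $\|g\|_{-1,q}<\infty$ and $w\in L^s$, both centered if $\X=\Omega$. Then
\begin{equation}\label{eq:para}
 \|\Pi(g,w)\|_{-1,p}\lesssim\|g\|_{-1,q}\|w\|_s,\qquad |\cR(g,w)|\lesssim G_{-1}g\cdot G_1w .
\end{equation}
If $\|w\|_{1,p}<\infty$, then $gw=\Pi(g,w)+\cR(g,w)$. If $g$ is a vector field, $\div g$ satisfies the same assumptions as $g$, $\nabla u\in L^s$ and $\|u\|_{1,p}<\infty$, then
\begin{equation}\label{eq:drift}
 g\cdot\nabla u=\Pi(g,\nabla u)+\div\cR(g,u)-\cR(\div g,u).
\end{equation}
The identities are understood block by block.
\end{lem}

\begin{proof}
The $k$-th term $\pi^k$ of $\Pi(g,w)$ has spectrum in $\{2^{k-2}\le\varrho\le2^{k+2}\}$, so it contributes only to blocks with $|j-k|\le3$. We have $2^{-k}|P_{k-3}g|\le2^{-k}\sum_{l\le k-3}|g_l|\lesssim G_{-1}g$ and $|P_{k-3}w|\lesssim\cM w$. Hence
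\[
 \Big(\sum_k4^{-k}|\pi^k|^2\Big)^{1/2}\lesssim G_{-1}g\,(G_0w+\cM w).
\]
The first bound in \eqref{eq:para} follows from Lemma~\ref{lem:LP} and H\"older's inequality. The second is the Cauchy--Schwarz inequality.

The identities hold for the partial sums of the block expansions, using $g_k\cdot\nabla u_l=\div(g_ku_l)-(\div g)_ku_l$. They pass to the limit because each block involves finitely many terms of $\Pi$, while the series $\cR$ converge by domination in $L^r$, where $1/r=1/p+1/q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
The function $h:=b\cdot\nabla u+b$ belongs to $L^p$ and $(\lambda-\partial_t-\Delta)u=h$. Thus $\|u_j\|_p\lesssim\min(\|u\|_2,4^{-j}\|h\|_p)$, which shows that $\|u\|_{1,p}$ is finite.

Put $1/r:=1/p+1/q=1/2+2/q$. Then $r>1$ because $q>4$. By \eqref{eq:drift} and $\div b=0$ we have $h=f+\div F$, where $f=b+\Pi(b,\nabla u)$ and $F=\cR(b,u)$. By \eqref{eq:para},
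\[
 \|f\|_{-1,p}\lesssim\kappa+\kappa\|\nabla u\|_2,\qquad\|F\|_r\lesssim\kappa\|u\|_{1,p}.
\]
Since $2/p=1/2+1/r$, Lemma~\ref{lem:hedberg} applies with $s=2$ and gives
\[
 \|u\|_{1,p}\lesssim\kappa+(1+\kappa)\|\nabla u\|_2+\big(\kappa\|\nabla u\|_2\|u\|_{1,p}\big)^{1/2}.
\]
Young's inequality lets us absorb the last factor.
\end{proof}

\section{The corrector and the central limit theorem}\label{sec:clt}

In this section $q>4$, and $\kappa$ and $p$ are as in Proposition~\ref{prop:hidden}.

\begin{thm}\label{thm:clt}
Let $b$ be a flow satisfying \eqref{eq:H} with $q>4$. Then the annealed second moment of $X_t$ is at most $C(d,q)(1+\kappa^4)\,t$. There is a deterministic matrix $\Sigma\ge2I$ such that, as $R\to\infty$, the quenched finite-dimensional distributions of $(R^{-1}X_{R^2t})_{t\ge0}$ converge weakly, in $\PP$-probability, to those of Brownian motion with covariance $\Sigma$.
\end{thm}

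We first solve the resolvent equation with uniform bounds.

\begin{lem}\label{lem:res}
For each $\lambda>0$ there is a stationary solution $\chi^\lambda$ of $\lambda\chi^\lambda-\cL\chi^\lambda=b$ with
\[
 \lambda\|\chi^\lambda\|_2^2+\|\nabla\chi^\lambda\|_2^2\lesssim\kappa^2(1+\kappa)^2,\qquad\|\dhalf\chi^\lambda\|_p\lesssim\kappa(1+\kappa)^2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal D$ be the span of the convolutions $f*g$ with $f\in L^\infty(\Omega)$ and $g\in C_c^\infty(\R^{1+d})$. On $\mathcal D$ consider the form
\[
 a(u,v):=\E\big[\lambda uv+\nabla u\cdot\nabla v+u\,\partial_tv-(b\cdot\nabla u)v\big].
\]
As $\div b=0$, we have $a(u,u)=\lambda\|u\|_2^2+\|\nabla u\|_2^2$. So the problem $a(u,v)=\E[bv]$ can be solved in every finite-dimensional subspace of $\mathcal D$, with uniform bounds on $u$ and $\nabla u$ in $L^2$. A weak cluster point $\chi^\lambda$ solves it for all $v\in\mathcal D$, and hence its realizations solve the equation. By lower semicontinuity,
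\[
 \lambda\|\chi^\lambda\|_2^2+\|\nabla\chi^\lambda\|_2^2\le\E[b\cdot\chi^\lambda].
\]
Since $p'\le q$, \eqref{eq:dual} and Proposition~\ref{prop:hidden} bound the right-hand side by a multiple of $\kappa^2+\kappa(1+\kappa)\|\nabla\chi^\lambda\|_2$. This gives the first estimate. The second follows from Proposition~\ref{prop:hidden} and Lemma~\ref{lem:LP}(b).
\end{proof}

The bound on the half derivative is what makes the corrector sublinear in time.

\begin{lem}\label{lem:corr}
There are a centered $\Phi\in L^2(\Omega;\R^{d\times d})$ and a random field $\chi:\R^{1+d}\to\R^d$ such that almost surely $\chi(0)=0$, $\nabla\chi=\Phi$ and $\cL(x+\chi)=0$. Moreover,
\begin{align}
 \|\chi(t,x)\|_{L^p(\Omega)}&=o\big(|x|+|t|^{1/2}\big)&&\text{as }|x|+|t|^{1/2}\to\infty,\label{eq:sub1}\\
 \fint_{Q_R}\Big|\chi-\fint_{Q_R}\chi\Big|&=o(R)&&\text{almost surely, as }R\to\infty.\label{eq:sub2}
\end{align}
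\end{lem}

\begin{proof}
By Lemma~\ref{lem:res} and Mazur's lemma there are convex combinations $\psi^n$ of the fields $\chi^\lambda$, $\lambda\le1/n$, such that
\[
 \nabla\psi^n\to\Phi\ \text{ in }L^2(\Omega),\qquad\dhalf\psi^n\to\Psi\ \text{ in }L^p(\Omega)
\]
for some $\Phi$ and $\Psi$. Also $\cL\psi^n+b\to0$ in $L^2(\Omega)$, since $\|\lambda\chi^\lambda\|_2=O(\sqrt\lambda)$.

If $f$ and $\dhalf f$ belong to $L^p(\Omega)$, then with a numerical constant $c_0$,
\begin{equation}\label{eq:incr}
 f(t,x)-f(t',x)=c_0\int_\R\big(|t-s|^{-1/2}-|t'-s|^{-1/2}\big)\dhalf f(s,x)\d s .
\end{equation}
For each block this is an identity between symbols, and the kernel has $L^1$ norm $C|t-t'|^{1/2}$, so we may sum the blocks. Consequently,
\begin{equation}\label{eq:incr2}
 \|f(t,x)-f(0)\|_p\lesssim|x|\,\|\nabla f\|_p+|t|^{1/2}\|\dhalf f\|_p .
\end{equation}
Thus $\psi^n(z)-\psi^n(0)$ converges in $L^p(\Omega)$, locally uniformly in $z$. The limit $\chi$ satisfies $\nabla\chi=\Phi$ and $\cL\chi=-b$, and it satisfies \eqref{eq:incr} with $\Psi$ in place of $\dhalf f$. It is continuous in probability, so it agrees almost surely with its classical version at each fixed point.

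Put $e^n:=|\Phi-\nabla\psi^n|+|\Psi-\dhalf\psi^n|$, so that $\|e^n\|_p\to0$. By \eqref{eq:incr2},
\[
 \|\chi(t,x)\|_p\lesssim\|\psi^n\|_p+(|x|+|t|^{1/2})\|e^n\|_p,
\]
and \eqref{eq:sub1} follows.

For \eqref{eq:sub2} we apply to $\chi-\psi^n$ the Poincar\'e inequality in $x$ and formula \eqref{eq:incr} in $t$. The average over $|t|,|t'|<R^2$ of the modulus of the kernel in \eqref{eq:incr} is at most $CR^{-1}(1+|s|/R^2)^{-3/2}$. Therefore
\[
 \frac1R\fint_{Q_R}\Big|\chi-\fint_{Q_R}\chi\Big|\lesssim\cM e^n(0)+\frac1R\,\cM\psi^n(0).
\]
Let first $R\to\infty$ and then $n\to\infty$, using $\|\cM e^n\|_p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
It\^o's formula gives
\[
 X_t=\sqrt2\int_0^t(I+\nabla\chi^\lambda)(\omega_s)\d W_s+\chi^\lambda(\omega_0)-\chi^\lambda(\omega_t)+\lambda\int_0^t\chi^\lambda(\omega_s)\d s .
\]
With $\lambda=1/t$, the moment bound follows from Lemmas~\ref{lem:basic} and~\ref{lem:res}. Similarly,
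\begin{equation}\label{eq:mart}
 N_t:=X_t+\chi(t,X_t)=\sqrt2\int_0^t(I+\Phi)(\omega_s)\d W_s .
\end{equation}
By Lemma~\ref{lem:basic} and the ergodic theorem, almost surely
\[
 t^{-1}\langle N\rangle_t\to\Sigma:=2\,\E\big[(I+\Phi)(I+\Phi)^{\mathsf T}\big]=2I+2\,\E[\Phi\Phi^{\mathsf T}].
\]
By the invariance principle for continuous local martingales, $R^{-1}N_{R^2t}$ converges to Brownian motion with covariance $\Sigma$, for almost every $\omega$.

It remains to show that $\chi(t,X_t)/\sqrt t\to0$ in annealed probability. Let $\eps,K>0$. By the moment bound and the density bound of Lemma~\ref{lem:basic}, the annealed probability that $|\chi(t,X_t)|>\eps\sqrt t$ is at most a constant times
\[
 \frac{1+\kappa^4}{K^2}+t^{-d/2}\int_{|x|\le K\sqrt t}\PP\big(|\chi(t,x)|>\eps\sqrt t\big)\d x .
\]
The second term tends to $0$ as $t\to\infty$ by \eqref{eq:sub1}. Now let $K\to\infty$.
\end{proof}

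\section{Local estimates}\label{sec:local}

This section is deterministic, and $\X=\R^{1+d}$.

\begin{prop}[Local boundedness]\label{prop:bdd}
Let $q>3(d+2)$. Let $b=\div S+\dhalf c$ be locally H\"older continuous and divergence free, with $\big\||S|+M_tc\big\|_{L^q(Q_3)}\le\Lambda$. Then every classical solution of $\cL u=0$ in $Q_2$ satisfies
\[
 \sup_{Q_1}|u|\le C(d,q,\Lambda)\int_{Q_2}|u| .
\]
\end{prop}

Implicit constants in this section depend on $d,q,\Lambda$. We use the parabolic Sobolev inequality (see \cite[Sec.~3]{ABES})
\begin{equation}\label{eq:sob}
 \|g\|_{p^*}\lesssim\|g\|_{1,p},\qquad\frac1{p^*}=\frac1p-\frac1{d+2},\quad1<p<d+2,
\end{equation}
and the following lemma on cut-off functions.

\begin{lem}\label{lem:cut}
Let $\zeta\in C_c^\infty(Q_2)$, $1<p\le2$ and $2\le\tilde q\le q$. For $g$ in the Schwartz class or in $C^1_c$, and for $b$ as in Proposition~\ref{prop:bdd},
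\[
 \|\zeta g\|_{1,p}\lesssim\|\zeta\|_{C^1}\|g\|_{1,p},\qquad\|\zeta b\|_{-1,\tilde q}\lesssim\|\zeta\|_{C^1}.
\]
\end{lem}

\begin{proof}
The commutator $[\dhalf,\zeta]$ vanishes for $|x|\ge2$. Its kernel in time is bounded by a multiple of
\[
 \|\zeta\|_{C^1}\min\big(|t-s|^{-1/2},|t-s|^{-3/2}\big)\big(\mathbf 1_{|t|<4}+\mathbf 1_{|s|<4}\big).
\]
By Young's and H\"older's inequalities it maps $L^{p^*}$ to $L^p$, and so does multiplication by $\nabla\zeta$. The first bound follows from \eqref{eq:sob} and Lemma~\ref{lem:LP}(b).

Now let $g\in C_c^\infty(Q_2)$. Splitting the integral of $c\,\dhalf g$ at $|t|=9$ gives
\[
 \Big|\int b\cdot g\Big|\lesssim\int_{Q_3}\big(|S||\nabla g|+|c||\dhalf g|+|g|\,M_tc\big)\lesssim\|g\|_{1,\tilde q'}.
\]
We replace $g$ by $\zeta g$, use the first bound and conclude by duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bdd}]
Since $q>3(d+2)$, we can fix $m$ with
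\[
 \frac12-\frac1{d+2}+\frac1q<\frac1m<\frac12-\frac2q .
\]
Define $1/s=1/2+1/m$, $1/p=1/s+1/q$ and $1/r=1/p+1/q$. Then
\[
 r>1,\qquad\frac2p=\frac1s+\frac1r,\qquad d+2<p'\le q,\qquad2s\le m<2p^* .
\]
In particular $\sigma:=1-(d+2)/p'$ is positive. Let $k\in\R$, $v:=(u-k)_+$ and $w:=v^2$. Then $w\in C^1$ and $\cL w=2|\nabla v|^2$. For $1\le\rho\le3/2$ put
\begin{gather*}
 N(\rho):=\inf\big\{\|g\|_{1,p}:g\in C^1_c(Q_2),\ g=w\text{ on }Q_\rho\big\},\\
 Z(\rho):=N(\rho)+\int_{Q_\rho}|\nabla v|^2,\qquad Y(\rho):=\|v\|^2_{L^m(Q_\rho)} .
\end{gather*}
These quantities are finite and non-decreasing in $\rho$. Below, $1\le\rho<\rho'\le3/2$ and $h:=\rho'-\rho$. The letter $a$ denotes an exponent depending only on $d$ and $q$, which may change from line to line.

Choose cut-offs $\eta,\widetilde\eta\in C_c^\infty(Q_{\rho'};[0,1])$ with $\eta=1$ on $Q_\rho$, $\widetilde\eta=1$ on the support of $\eta$, and $C^2$ norms at most $Ch^{-a}$. Set $V:=\eta w$, $\widetilde V:=\widetilde\eta w$ and $\beta:=b\cdot\nabla\eta$. By Lemma~\ref{lem:cut},
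\begin{equation}\label{eq:loc0}
 \|\beta\|_{-1,q}+\|\beta\|_{-1,p'}\lesssim h^{-a},\qquad\|V\|_{1,p}+\|\widetilde V\|_{1,p}\lesssim h^{-a}N(\rho').
\end{equation}

\medskip\noindent\textbf{Step 1: The gradient.}
Testing the equation for $w$ with $\eta$ gives
\[
 2\int\eta|\nabla v|^2=\int w\,(\Delta\eta-\partial_t\eta)-\int\beta\widetilde V .
\]
Hence, by \eqref{eq:dual} and \eqref{eq:loc0},
\begin{equation}\label{eq:loc1}
 Z(\rho)\lesssim h^{-a}\big(Y(\rho')+N(\rho')\big).
\end{equation}

\medskip\noindent\textbf{Step 2: The half derivative.}
We abbreviate $Y=Y(\rho')$ and $Z=Z(\rho')$. Fix $\zeta\in C_c^\infty(Q_2)$ equal to $1$ on $Q_{3/2}$ and put $\widetilde b:=\zeta b$. Lemma~\ref{lem:cut} applies to $\widetilde b$ and to $\div\widetilde b=b\cdot\nabla\zeta$. On all of $\R^{1+d}$,
\[
 -(\partial_t+\Delta)V=\widetilde b\cdot\nabla V-\beta\widetilde V-\nu^0,
\]
where $\nu^0:=2\eta|\nabla v|^2+w(\partial_t+\Delta)\eta+2\nabla\eta\cdot\nabla w$. By Lemma~\ref{lem:para} the right-hand side equals $f+\nu+\div F$, with
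\begin{gather*}
 f=\Pi(\widetilde b,\nabla V)-\Pi(\beta,\widetilde V),\qquad F=\cR(\widetilde b,V),\\
 \nu=-\cR(\div\widetilde b,V)-\cR(\beta,\widetilde V)-\nu^0 .
\end{gather*}
H\"older's inequality gives $\|\nabla V\|_s+\|\widetilde V\|_s\lesssim h^{-a}(Y+\sqrt{YZ})$. Together with \eqref{eq:para} and \eqref{eq:loc0}, this yields
\[
 \|f\|_{-1,p}\lesssim h^{-a}\big(Y+\sqrt{YZ}\big),\qquad\|\nu\|_1\lesssim h^{-a}(Y+Z),\qquad\|F\|_r\lesssim\|V\|_{1,p}.
\]
Let $J\ge0$. Bernstein's inequality $\|\nu_j\|_p\lesssim2^{j(d+2)/p'}\|\nu\|_1$ shows that $\|G^J_{-1}\nu\|_p\lesssim2^{-\sigma J}\|\nu\|_1$. The blocks with $j<J$ contribute at most $C2^J\|V\|_p\lesssim2^JY$ to $\|V\|_{1,p}$. For the other blocks we use Lemma~\ref{lem:hedberg}, noting that $\|\nabla V\|_p\lesssim\|\nabla V\|_s$. After absorbing the factor $\|V\|_{1,p}^{1/2}$ that comes from $F$, we obtain
\begin{equation}\label{eq:loc2}
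 N(\rho)\le\|V\|_{1,p}\lesssim h^{-a}\big(2^JY+\sqrt{YZ}+2^{-\sigma J}Z\big).
\end{equation}

\medskip\noindent\textbf{Step 3: Iteration.}
Combine \eqref{eq:loc1} and \eqref{eq:loc2} through the radius $(\rho+\rho')/2$. Choose $2^J$ comparable to a large multiple of a large power of $1/h$, and use Young's inequality. The result is
\[
 Z(\rho)\le\tfrac12Z(\rho')+C(\rho'-\rho)^{-a}Y(\rho').
\]
The usual iteration lemma \cite[Lem.~6.1]{Giusti} removes the first term on the right. By \eqref{eq:sob} we arrive at the reverse H\"older inequality
\[
 \|(u-k)_+\|_{L^{2p^*}(Q_\rho)}\lesssim(\rho'-\rho)^{-a}\|(u-k)_+\|_{L^m(Q_{\rho'})},
\]
uniformly in $k$.

We finish with De Giorgi's iteration. Let $\ell>0$, $k_n=\ell(1-2^{-n})$ and $\rho_n=\rho+2^{-n}h$, and put $y_n=\|(u-k_n)_+\|_{L^m(Q_{\rho_n})}$. With $\gamma=1-m/(2p^*)>0$, the inequalities of H\"older and Chebyshev give $y_{n+1}\le C^{n+1}h^{-a}\ell^{-\gamma}y_n^{1+\gamma}$. So $y_n\to0$ if $\ell$ is a large multiple of $h^{-a/\gamma}y_0$. The same argument applies to $-u$, and therefore
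\[
 \sup_{Q_\rho}|u|\lesssim h^{-a}\|u\|_{L^m(Q_{\rho'})}\le h^{-a}\Big(\sup_{Q_{\rho'}}|u|\Big)^{1-1/m}\|u\|_{L^1(Q_2)}^{1/m}.
\]
Young's inequality and the iteration lemma complete the proof.
\end{proof}

\section{The quenched invariance principle}

\begin{thm}\label{thm:quenched}
Let $b$ be a flow satisfying \eqref{eq:H} with $q>3(d+2)$. For almost every $\omega$, the process $(R^{-1}X_{R^2t})_{t\ge0}$ converges in law in $C([0,\infty);\R^d)$ to Brownian motion with covariance $\Sigma$.
\end{thm}

\begin{proof}
We claim that almost surely
\begin{equation}\label{eq:sup}
 \sup_{Q_R}|\chi|=o(R).
\end{equation}
It suffices to consider integer $R$. Fix a rational $\delta\in(0,1)$ and cover $Q_1$ by finitely many cylinders $z+Q_\delta$ with $z\in Q_1$. Let $D_R(t,x):=(R^2t,Rx)$.

Parabolic rescaling of the equation leaves the potentials $S$, $c$ and $M_tc$ unchanged, apart from the change of variables. The field $(|S|+M_tc)^q$ is stationary and integrable. By the multiparameter ergodic theorem \cite[Ch.~6]{Kre}, its averages over $D_R(z+Q_{3\delta})$ converge almost surely to its mean. So for large $R$, Proposition~\ref{prop:bdd} applies on each cylinder $D_R(z+Q_{2\delta})$, with a constant $\Lambda$ that is independent of $\delta$.

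Write $z=(t_0,x_0)$ and let $m_R$ be the mean of $\chi$ over $Q_{4R}$. We apply the proposition to the components of $x-Rx_0+\chi-m_R$. Taking the maximum over the covering, we get
\[
 \sup_{Q_R}|\chi-m_R|\lesssim\delta R+\delta^{-d-2}\fint_{Q_{4R}}|\chi-m_R| .
\]
The last term is $o(R)$ by \eqref{eq:sub2}. Since $\chi(0)=0$ and $\delta$ is arbitrary, \eqref{eq:sup} follows.

Fix $\omega$ for which \eqref{eq:sup} holds and the martingale $N$ in \eqref{eq:mart} satisfies the invariance principle. Let $T,K>0$. Until time $TR^2$ or the exit of $X$ from $B(0,KR)$, whichever comes first, we have $|X-N|=o(R)$ uniformly. If $R$ is large and $X$ exits before time $TR^2$, then $|N|$ reaches $KR/2$ before that time. The probability of this event is small for large $K$, uniformly in large $R$. Thus $R^{-1}\sup_{t\le TR^2}|X_t-N_t|\to0$ in quenched probability, which proves the theorem.
\end{proof}

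\section{Gaussian flows and flows with a mean current}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Each block $b_j$ is Gaussian, so $\|b_j\|_q\lesssim\|b_j\|_2$ for every $q\in[2,\infty)$. By Minkowski's inequality,
\[
 \|b\|_{-1,q}^2\le\sum_j4^{-j}\|b_j\|_q^2\lesssim\sum_j4^{-j}\|b_j\|_2^2\lesssim\iint\frac{\mu(\mathrm{d}\tau,\mathrm{d}\xi)}{|\tau|+|\xi|^2}.
\]
Hence \eqref{eq:H} holds for all finite $q\ge2$ by Lemma~\ref{lem:LP}(c), and Theorem~\ref{thm:quenched} applies.
\end{proof}

\begin{rem}
The weight in \eqref{eq:spec} is of the right order on both axes. For a steady shear flow the integral is a multiple of the excess diffusivity. For a spatially constant flow with a continuous spectral density that is positive at $\tau=0$, the integral diverges only logarithmically. The quenched mean $\int_0^tb$ is then of order $\sqrt t$, and the conclusion fails.

For an Ornstein--Uhlenbeck flow with relaxation rate $\gamma(\xi)$, condition \eqref{eq:spec} asks that $\log(2+\gamma/|\xi|^2)/(\gamma+|\xi|^2)$ be integrable against the spatial spectrum. This is the criterion of \cite{FK3,KO2} up to the logarithm, which their use of the Markov property avoids.
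\end{rem}

A steady flow with a mean current oscillates in time when seen from the moving frame.

\begin{cor}\label{cor:mean}
Let $V$ be a stationary, ergodic, divergence free field on $\R^d$, $d\ge2$, with locally H\"older continuous realizations and mean $m\ne0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $V-m$ is Gaussian with a bounded spectral density.
\item[(b)] $V$ has moments of all orders and a finite range of dependence.
\end{enumerate}
Let $\mathrm{d}Y_t=V(Y_t)\d t+\sqrt2\d W_t$ and $Y_0=0$. Then for almost every $V$, the process $R^{-1}(Y_{R^2t}-R^2tm)$ converges in law to a non-degenerate Brownian motion with deterministic covariance.
\end{cor}

Case (a) includes $V=m+\nabla^\perp h$, where $h$ is a mollified planar Gaussian free field. For $m=0$ this diffusion is superdiffusive \cite{CHT,ABK}.

\begin{proof}
The process $X_t=Y_t-tm$ solves \eqref{eq:sde} for the stationary ergodic flow $b(t,x)=V(x+tm)-m$. Its spectrum lies in the hyperplane $\tau=m\cdot\xi$. In case (a), condition \eqref{eq:spec} holds because $(|m\cdot\xi|+|\xi|^2)^{-1}$ is locally integrable when $d\ge2$.

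In case (b) we have $b_j(0)=\int k(y)(V(y)-m)\d y$, where $k$ is obtained by integrating the kernel of the $j$-th block along lines with direction $(1,-m)$. Thus $\|k\|_1\lesssim1$ and $\|k\|_\infty\lesssim2^{j(d+1)}/|m|$. Split the integral into unit cubes. These fall into finitely many families of independent centered terms, so the Marcinkiewicz--Zygmund inequality gives $\|b_j\|_q\lesssim\|k\|_2\lesssim2^{j(d+1)/2}$ for $q\ge2$. We use this for $j\le0$, and $\|b_j\|_q\lesssim\|b\|_q$ for $j>0$. As $d\ge2$, we find $\sum_j2^{-j}\|b_j\|_q<\infty$. So \eqref{eq:H} holds for all finite $q\ge2$, and Theorem~\ref{thm:quenched} applies.
\end{proof}

\section{The critical exponent}

\begin{thm}\label{thm:sharp}
For every $d\ge2$ there is a flow, bounded together with all its derivatives, that satisfies \eqref{eq:H} for all $q\in[2,4)$ and for which the annealed laws of $X_t/\sqrt t$, $t\ge1$, are not tight.
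\end{thm}

We use shear flows with an oscillating cross sweep, a family discussed in \cite{MK}. The sweep is tuned so that the shear has zero time average at a fixed point, although it is steady as seen by the particle. Potentials of size $K$ then produce a diffusivity of size $K^4$.

\begin{proof}
It suffices to treat $d=2$, since further coordinates can be added trivially.

\medskip\noindent\textbf{Step 1: One scale.}
Let $a_0>0$ be a zero of the Bessel function $J_0$. Then $e^{-\mathrm ia_0\sin s}$ has mean zero, so it is the derivative of a smooth periodic function $g$. Fix $\alpha,\beta\in C_c^\infty((0,1))$ with $\beta\ge0$, $\beta\not\equiv0$ and $\alpha=1$ on the support of $\beta$. Given $K,P\ge1$, define $P$-periodic functions of $t$ by setting, for $t\in[0,P)$,
\[
 \gamma(t):=a_0\alpha(t)\sin(K^2t),\qquad B(t,x):=\big(\gamma'(t),\,K^2\beta(t)\cos(x_1-\gamma(t))\big).
\]
The field $B$ is divergence free. Its second component equals
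\[
 \partial_t\operatorname{Re}\big(\beta(t)e^{\mathrm ix_1}g(K^2t)\big)-\partial_{x_1}\operatorname{Im}\big(\beta'(t)e^{\mathrm ix_1}g(K^2t)\big).
\]
Hence $B=\partial_t\Gamma+\div S$ with $|\Gamma|+|S|\lesssim1$ and $|\partial_t\Gamma|\lesssim K^2$. All these fields vanish outside a fraction $1/P$ of each period.

For $R\ge1$, consider $R^{-1}B(t/R^2,x/R)$ with independent uniformly distributed shifts in $t$ and $x_1$. This field is stationary and centered. The $j$-th block of its time derivative part has $L^q$ norm at most $C\min(4^jR,K^2/R)P^{-1/q}$. We sum these bounds against $2^{-j}$ and use Lemma~\ref{lem:LP}(c) for the part $\div S$. This bounds the $\|\cdot\|_{-1,q}$ norm of the field by $CKP^{-1/q}$.

\medskip\noindent\textbf{Step 2: The flow.}
Put $K_n=2^n$ and $P_n=16^n/n$. Choose $R_n$ inductively so that $R_n\ge8^n$ and $R_n\ge n\sum_{k<n}R_k$. With $T_n:=P_nR_n^2$, we also require that each of the families $(1/R_n)$ and $(1/T_n)$ be rationally independent, which excludes only countably many values at each step.

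Let $b^n$ be the field of Step 1 with parameters $K_n,P_n,R_n$, all shifts being independent, and set $b:=\sum_nb^n$. The action on the torus of shifts is ergodic by rational independence. Every derivative of $b^n$, including $b^n$ itself, is $O(K_n^2/R_n)=O(2^{-n})$. For $q<4$,
\[
 \|b\|_{-1,q}\lesssim\sum_nn^{1/q}2^{n(1-4/q)}<\infty .
\]
So \eqref{eq:H} holds by Lemma~\ref{lem:LP}(c).

\medskip\noindent\textbf{Step 3: The displacement.}
The first component of $b^n$ is the derivative of a rescaled and shifted copy $\gamma_n$ of $\gamma$, with $|\gamma_n|\lesssim R_n$. It is supported in windows of length $R_n^2$, one in each period $T_n$. Since $\sum_n1/P_n<\infty$, almost surely only finitely many $\gamma_n$ are non-zero on a given bounded interval. The coordinates of $X$ are
\[
 X^1_t=\sqrt2W^1_t+\sum_k\big(\gamma_k(t)-\gamma_k(0)\big),\qquad X^2_t=\sqrt2W^2_t+\sum_kI_k(t),
\]
where $I_k(t)$ is the integral over $[0,t]$ of the second component of $b^k(s,X_s)$.

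Let $\varphi_n\in\R/2\pi\Z$ be the spatial phase of $b^n$. Replacing $\varphi_n$ by $\varphi_n+\pi$ preserves the measure, changes the sign of $I_n$ and leaves all other terms unchanged. Hence, in annealed probability and for every $\ell>0$,
\begin{equation}\label{eq:sym}
 \operatorname{Prob}\big(|X^2_{T_n}|\ge\ell\big)\ge\tfrac12\operatorname{Prob}\big(|I_n(T_n)|\ge\ell\big).
\end{equation}

With probability at least $1-1/P_n$, the interval $[0,T_n]$ contains one full window of level $n$ and meets no other. With conditional probability at least $1-\sum_{k>n}2/P_k$, all $\gamma_k$ with $k>n$ vanish on this window. The functions $\gamma_k$ with $k<n$ add up to $O(R_n/n)$, and $\gamma_n$ cancels inside the cosine. On these events, Brownian scaling gives
\[
 I_n(T_n)=K_n^2R_n\int_0^1\beta(s)\cos\big(\varphi+\sqrt2\,\widetilde W_s+O(1/n)\big)\d s .
\]
Here $\widetilde W$ is a standard Brownian motion, and $\varphi$ is uniform and independent of it.

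Since $K_n^2R_n=\sqrt{nT_n}$, the variables $I_n(T_n)/\sqrt{nT_n}$ converge in law to $\Xi:=\int_0^1\beta(s)\cos(\varphi+\sqrt2\,\widetilde W_s)\d s$. The second moment of $\Xi$ is $\frac12\iint\beta(s)\beta(s')e^{-|s-s'|}\d s\d s'>0$. By \eqref{eq:sym} there is $\eps>0$ such that $|X^2_{T_n}|\ge\eps\sqrt{nT_n}$ with probability at least $\eps$ for all large $n$. This excludes tightness.
\end{proof}

\end{document}
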